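\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ci}{C^\infty}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\DMfd}{\mathbf{DMfd}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{On the Darboux Theorem for Derived Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A derived scheme with a $k$-shifted symplectic form, $k<0$, has local Darboux coordinates. In particular, for $k=-1$ it is locally a derived critical locus. We decide whether the same holds for derived $\Ci$-manifolds. It does for every $k\le -3$. It fails for $k=-1$ and $k=-2$, even when the underlying space is a single point. In these two degrees we identify the only obstruction, and we give a weaker normal form which always exists. The proofs rest on a computation of the Hodge-completed de Rham complex of an arbitrary derived manifold. We obtain it by showing that the derived completion of a ring of smooth functions along a finitely generated ideal is always discrete.
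\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic local result about the shifted symplectic structures of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV} is the Darboux theorem of Brav--Bussi--Joyce \cite[Theorem 5.18]{BBJ} and Bouaziz--Grojnowski \cite{BG}. It says that a derived scheme in characteristic zero with a $k$-shifted symplectic form, $k<0$, has \'etale local coordinates in which the form is constant and the differential is Hamiltonian. For $k=-1$ this means that the derived scheme is locally a derived critical locus, which is the starting point of cohomological Donaldson--Thomas theory. The case $k=-2$ underlies the virtual classes of Borisov and Joyce \cite{BJ}.

The corresponding objects of differential geometry are derived manifolds. Carchedi and Steffens \cite{CS} characterized these by a universal property, Carchedi \cite{Car} showed that they are presented by dg-manifolds, and Pridham \cite{Pri} carried shifted symplectic forms and much of their theory over to this setting. As far as we know, however, the Darboux theorem has been neither proved nor disproved there. The difficulty lies in the first step of the algebraic proofs, which uses properties of algebraic de Rham cohomology to show that the form is locally exact. The relative version of Park \cite{Park} and the relative complex analytic version of Karpov \cite{Kar} take a form of exactness as a hypothesis. For derived manifolds, Taroyan \cite{Tar} showed that the Poincar\'e lemma for derived de Rham cohomology holds in analytic and other tame cases, but fails in general.

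In this paper we settle the question in every degree. A derived manifold is locally given by a \emph{chart}, that is, a dg-algebra $(\Ci(U)\otimes\Sym V,\delta)$ with $U\subset\bR^n$ open and $V$ finite dimensional and negatively graded. The property in question, for a $k$-shifted symplectic derived manifold $(X,\omega)$, is the following.

\medskip
\textbf{Darboux Property}: \emph{Near each point, $(X,\omega)$ is equivalent to a chart with a nondegenerate $2$-form $\omega_0$ which has constant coefficients and satisfies $\delta\omega_0=0$.}
\medskip

Let $I\subset \Ci(U)$ be the image of $\delta$ in degree zero, and put $I^\infty=\bigcap_N I^N$. We will see that a constant $2$-form determines a closed form as soon as $\delta$ preserves it modulo $I^\infty$. This gives a meaning to a weaker property.

\medskip
\textbf{Asymptotic Darboux Property}: \emph{Near each point, $(X,\omega)$ is equivalent to a chart with a nondegenerate $2$-form $\omega_0$ which has constant coefficients, and such that the coefficients of $\delta\omega_0$ lie in $I^\infty$.}
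\medskip

Over a Noetherian local ring these two conditions would coincide, by Krull's intersection theorem. For smooth functions the outcome is as follows.

\begin{thm}\label{thm:main}
Let $k<0$.
\begin{enumerate}
\item Every $k$-shifted symplectic derived manifold has the asymptotic Darboux property.
\item It has the Darboux property if and only if its form is locally exact.
\item For $k\le-3$, it always has the Darboux property.
\item For $k=-1$ and for $k=-2$, there is a $k$-shifted symplectic derived manifold with a single point, whose underlying derived manifold carries no $k$-shifted symplectic form with the Darboux property.
\end{enumerate}
\end{thm}

Our method is taken from \cite{CS}. There, the comparison of $\Ci$-rings with commutative algebras is reduced to graphs of smooth maps between Cartesian spaces. A graph is cut out transversely however singular the map may be, so its Koszul complex is a resolution. The comparison is \emph{unramified}, meaning that pushouts along graphs survive the change of theory. We apply the same argument to a different change of rings, namely Taylor expansion in the variables of the target. The formal neighborhood of an arbitrary derived zero locus is thereby computed from a transverse one.

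Several other ingredients are borrowed. The passage from an exact form to a strict form on a minimal chart is that of \cite[Section 5]{BBJ}. Darboux coordinates for strictly closed and strictly nondegenerate forms are classical (see \cite{Sch} for the odd case), and we obtain them by Moser's argument. Our analytic input is a factorization lemma of Tougeron \cite{Tou}; related derived flatness results appear in \cite{Ste}.

\subsection{Organization}
Section \ref{sec:darboux} recalls the definitions and draws the first consequences of the Darboux property.

Section \ref{sec:compl} concerns completions of rings of smooth functions. Its main result is the following (compare the questions on completions raised in \cite{Tar}).

\begin{thm}\label{thm:introcompl}
For every manifold $U$ and every finitely generated ideal $I\subset\Ci(U)$, the derived $I$-adic completion of $\Ci(U)$ is discrete. It agrees with the ordinary completion, which is $\Ci(U)/I^\infty$.
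\end{thm}

In Section \ref{sec:dR} we use this to compute de Rham cohomology.

\begin{thm}\label{thm:dR}
Let $A$ be a dg-manifold with base $U$ and ideal $I$. There is a natural quasi-isomorphism
$$\rho:\DR(A)\longrightarrow \Omega_U/I^\infty\Omega_U$$
from its Hodge-completed de Rham complex to a quotient of the de Rham complex of $U$. In particular, a derived manifold has no de Rham cohomology in negative degrees.
\end{thm}

This is the smooth counterpart of the comparison theorem of Feigin--Tsygan \cite{FT} and Bhatt \cite{Bh}. Taroyan \cite{Tar} has given a comparison in terms of derived completions. What we add is that the ordinary completion suffices, with no hypothesis on $I$.

In Section \ref{sec:rev} we prove Theorem \ref{thm:main}. For $k=-1$ the failure is already visible on the classical truncation:

\begin{thm}\label{thm:notcrit}
There is a $(-1)$-shifted symplectic derived manifold with one point whose local $\Ci$-ring is not isomorphic to $\Ci_0(\bR^n)/(\partial_1f,\dots,\partial_nf)$ for any $n$ and any smooth germ $f$.
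\end{thm}

The closest earlier example is due to Pandharipande and Thomas \cite{PT}, who showed that the zero scheme of an almost closed algebraic $1$-form need not be a critical locus. By \cite{BBJ}, such a scheme has no $(-1)$-shifted symplectic enhancement. Our example does have one.

\subsection{Conventions}
Manifolds are smooth, Hausdorff and second countable. Differentials have degree $+1$, and all signs are governed by the total degree. The integer $k$ is always negative. We write $\Ci_0(\bR^n)$ for the ring of germs at the origin. A function is \emph{flat} on a set if all its derivatives, including the function itself, vanish there.

\section{The Darboux Property}\label{sec:darboux}

\subsection{Dg-manifolds and Charts}

\begin{dfn}
A \textbf{dg-manifold} consists of a manifold $U$, a graded vector bundle $V$ on $U$ of finite rank concentrated in negative degrees, and a square-zero derivation $\delta$ of degree $1$ of $A=\Gamma(\Sym V)$. We denote it by $A$. Its \textbf{ideal} is $I=\delta(A^{-1})\subset\Ci(U)$, and $Z\subset U$ denotes the zero set of $I$. It is a \textbf{chart} if $U$ is open in $\bR^n$ and $V$ is trivialized.
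\end{dfn}

The ideal $I$ is finitely generated, and $\delta$ is $\Ci(U)$-linear for degree reasons. A chart has coordinates $x_i$ of degree $0$ and $v_j$ of negative degree. We write $\xi_1,\dots,\xi_m$ for the coordinates of degree $-1$ and put $s_i=\delta\xi_i$, so that $I=(s_1,\dots,s_m)$.

Let $\Omega_A=\bigoplus_p\Omega^p_A$ be the algebra of differential forms. In a chart it is the free graded commutative $A$-algebra on the $dx_i$ and $dv_j$, where $|dz|=|z|+1$. We call $p$ the \emph{weight}. The de Rham differential $d$ and the extension of $\delta$ given by $\delta(dz)=-d(\delta z)$ are anticommuting derivations of degree $1$. We put $D=d+\delta$.

For $x\in Z$, evaluation at $x$ is a map of dg-algebras $A\to\bR$. The \emph{fiber} at $x$ of a dg-module $M$ is the complex $M\otimes_A\bR$, and the image in it of an element of $M$ is the \emph{value} of that element at $x$. We write $L_x$ for the fiber of $\Omega^1_A$; up to a shift, it is the cotangent complex at $x$. Following \cite{BLX}, a morphism of dg-manifolds is a \emph{weak equivalence} if it is bijective on zero sets and induces quasi-isomorphisms on all the $L_x$.

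\begin{thm}[{\cite[Corollary 5.4]{CS}, \cite{Car}}]\label{thm:models}
The $\infty$-category $\DMfd$ of derived manifolds is opposite to that of homotopically finitely presented simplicial $\Ci$-rings. It is also the localization of the category of dg-manifolds at the weak equivalences, and these are exactly the morphisms inducing quasi-isomorphisms on algebras of functions. The derived manifold presented by $A$ is the space $Z$, equipped with the restriction of the sheaf of sections of $\Sym V$.
\end{thm}

A chart is \textbf{minimal} at $x\in Z$ if the differential of $L_x$ is zero. The next two lemmas are standard.

\begin{lem}\label{lem:minimal}
Near any point $x$, a derived manifold is presented by a chart which is minimal at $x$.
\end{lem}

\begin{proof}
Start with any chart $A$. If it is not minimal, there is a coordinate $v$ such that $d(\delta v)$ has nonzero value at $x$. After shrinking $U$, the elements $v$ and $\delta v$ are part of a coordinate system. Then $A/(v,\delta v)$ is a chart with fewer coordinates and the same zero set. At each point of $Z$, the map on cotangent complexes is surjective, with kernel the acyclic complex spanned by $dv$ and $d\delta v$. So the quotient map is a weak equivalence, and we conclude by induction.
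\end{proof}

\begin{lem}\label{lem:fibers}
Let $M$ be a dg-module over a dg-manifold $A$ which is finitely generated and projective as a graded module. Then $M\otimes_A(-)$ preserves quasi-isomorphisms, and $M$ is acyclic if and only if all its fibers are.
\end{lem}

\begin{proof}
The submodules generated in degrees $\ge j$ form a finite filtration of $M$ whose quotients are summands of finite free dg-modules. This gives the first claim. It also shows that $M$ is contractible if it is acyclic, in which case its fibers are acyclic.

For the converse, a partition of unity lets us work locally on $U$. Near a point outside $Z$, the element $1$ is a coboundary in $A$, so $M$ is acyclic. Near $x\in Z$ the module is free. If it is nonzero, acyclicity of the fiber provides a basis element $e$ such that $\delta e$ has nonzero value at $x$. Near $x$, the elements $e$ and $\delta e$ are part of a basis and span an acyclic submodule. Pass to the quotient and use induction on the rank.
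\end{proof}

\subsection{Shifted Symplectic Forms}
The \textbf{de Rham complex} of $A$ is $\DR(A)=\prod_{p\ge0}\Omega^p_A$ with differential $D$, the product being taken in each degree. Its Hodge filtration is $F^p\DR(A)=\prod_{q\ge p}\Omega^q_A$.

If $A\to B$ is a weak equivalence, both maps in $\Omega^p_A\to\Omega^p_A\otimes_AB\to\Omega^p_B$ are quasi-isomorphisms by Lemma \ref{lem:fibers}. As the filtration is complete, so is $F^p\DR(A)\to F^p\DR(B)$. Hence the groups $H^j(F^p\DR)$ and the maps between them are invariants of the derived manifold.

\begin{dfn}
A \textbf{$k$-shifted symplectic form} on $A$ is a cocycle $\omega$ of degree $k+2$ in $F^2\DR(A)$ whose component of weight $2$ induces, for each $x\in Z$, a nondegenerate pairing on the cohomology of the dual of $L_x$. Two such forms are \textbf{equivalent} if they are cohomologous in $F^2\DR(A)$. We call $\omega$ \textbf{exact} if its class in $H^{k+2}(\DR(A))$ vanishes, and \textbf{locally exact} if this holds near each point of $Z$.
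\end{dfn}

By Lemma \ref{lem:fibers}, this is the notion of shifted symplectic form in \cite[Section 1.2]{Pri}.

\begin{dfn}
A \textbf{Darboux chart} is a chart together with a nondegenerate form $\omega_0\in\Omega^2_A$ of degree $k+2$, with constant coefficients, such that $\delta\omega_0=0$.
\end{dfn}

Here nondegeneracy refers to the matrix of coefficients itself, so it forces all coordinates to have degree at least $k$. Since $D\omega_0=0$, the form $\omega_0$ is $k$-shifted symplectic. By Cartan's formula, the equation $\delta\omega_0=0$ says that $\delta$ is locally Hamiltonian. After a linear change of coordinates we thus obtain the Darboux forms of \cite{BBJ}, except that over $\bR$ the quadratic form occurring in the middle degree when $k\equiv2 \pmod 4$ has a signature.

\subsection{Consequences of the Darboux Property}

\begin{lem}\label{lem:rho}
There is a unique map of dg-algebras $\rho:(\Omega_A,D)\to(\Omega_U,d)$ which is the identity on $\Omega_U$ and kills $A^{<0}$. In a chart it is a quasi-isomorphism, $\rho(d\xi_i)=-s_i$, and $\rho(dv_j)=0$ whenever $|v_j|\le-2$.
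\end{lem}

\begin{proof}
In a chart, $Dv_j=dv_j+\delta v_j$ with $\delta v_j\in A$. So $\Omega_A$ is freely generated over $\Omega_U$ by the $v_j$ and $Dv_j$. In other words, it is the tensor product of $\Omega_U$ with the symmetric algebra of an acyclic complex. The map $\rho$ must send $v_j$ and $Dv_j$ to zero, and all the claims follow. By uniqueness, these maps glue.
\end{proof}

\begin{prop}\label{prop:necessary}
A form with the Darboux property is locally exact.
\end{prop}

\begin{proof}
Take a Darboux chart in which $U$ is a ball around $x\in Z$. The closed form $\rho(\omega_0)$ on $U$ has degree $k+2$, so it is exact unless $k=-2$. If $k=-2$, it is a constant function lying in $I^2$, hence zero. By Lemma \ref{lem:rho}, $\omega_0$ is a coboundary in $\Omega_A$, and therefore in $\DR(A)$.
\end{proof}

\begin{ex}\label{ex:one}
For $k=-1$, a nondegenerate constant form can be written as $\omega_0=\sum_i d\xi_i\,dx_i$. The chart is the derived zero locus of the $1$-form $\alpha=\sum_i s_i\,dx_i$, and
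$$\delta\omega_0=-d\alpha,\qquad \rho(\omega_0)=-\alpha.$$
So the Darboux charts over a ball are the derived critical loci.
\end{ex}

\begin{ex}\label{ex:two}
For $k=-2$, a nondegenerate constant form can be written as
$$\omega_0=\sum_i dp_i\,dx_i+Q(d\xi_1,\dots,d\xi_m),$$
where $|p_i|=-2$ and $Q$ is a nondegenerate quadratic form. Then $\rho(\omega_0)=Q(s)$. In a Darboux chart this function is locally constant, so $Q(s)=0$ near $Z$.
\end{ex}

\section{Completions of $\Ci$-rings}\label{sec:compl}

Throughout this section, $s=(s_1,\dots,s_m):U\to\bR^m$ is an arbitrary smooth map, $I=(s_1,\dots,s_m)$ and $Z=s^{-1}(0)$. We may assume $m\ge1$, as there is nothing to prove otherwise. We write $y=(y_1,\dots,y_m)$ for the coordinates on $\bR^m$, and $\ff\subset\Ci(U\times\bR^m)$ for the ideal of functions which are flat on $U\times0$. By Borel's theorem, Taylor expansion in $y$ gives an isomorphism
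$$\Ci(U\times\bR^m)/\ff\cong\Ci(U)[[y]].$$
All statements below can be checked locally on $U$, by a partition of unity, so in the proofs we take $U$ open in $\bR^n$.

\subsection{The Ideal $I^\infty$}
We will use the following elementary fact. If a function is smooth off a closed set $C$, and each of its derivatives is locally $O(\dist(\cdot,C)^2)$, then its extension by zero is smooth and flat on $C$.

\begin{lem}\label{lem:Iinf}
The following are equivalent for $g\in\Ci(U)$.
\begin{enumerate}
\item $g\in I^\infty$.
\item For every $N$, each derivative of $g$, including $g$ itself, is $O(|s|^N)$ on compact sets.
\item $g(x)=F(x,s(x))$ for some $F\in\ff$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$, since a derivative of order $j$ maps $I^{N+j}$ into $I^N$. $(3)\Rightarrow(1)$, since $\ff\subset(y_1,\dots,y_m)^N$ by Taylor's formula.

Assume $(2)$. Choose a smooth function $\chi$ on $\bR$ with $\chi(0)=1$ and with support in $[-1/4,1/4]$. For $y\ne0$ put
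$$F(x,y)=g(x)\,\chi\left(\frac{|y-s(x)|^2}{|y|^2}\right).$$
On the support of the second factor we have $|s(x)|\le\frac32|y|$. For $x$ in a compact set and $|y|\le1$, the derivatives of order $j$ of this factor are therefore $O(|y|^{-j})$, while on its support those of $g$ are $O(|y|^N)$ for all $N$. So $F$ extends by zero to an element of $\ff$. We have $F(x,s(x))=g(x)$ when $s(x)\neq0$, and both sides vanish when $s(x)=0$.
\end{proof}

\begin{cor}\label{cor:divide}
The ideal $I^\infty$ is stable under differentiation. If $g\in I^\infty$, then $g/|s|^2$, extended by zero over $Z$, lies in $I^\infty$.
\end{cor}

\begin{proof}
The first claim is clear from (2). Off $Z$, all derivatives of $g/|s|^2$ are $O(|s|^N)$ for every $N$. Since $|s|=O(\dist(\cdot,Z))$ near $Z$, the extension by zero is smooth, and it satisfies (2).
\end{proof}

\begin{lem}\label{lem:borel}
The map $\Ci(U)/I^\infty\to\varprojlim_N\Ci(U)/I^N$ is an isomorphism.
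\end{lem}

\begin{proof}
It is injective by definition. An element of the limit is the sum of a series $\sum_\gamma c_\gamma s^\gamma$ with $c_\gamma\in\Ci(U)$. Choose a smooth function $F$ with Taylor series $\sum_\gamma c_\gamma y^\gamma$. By Taylor's formula, $F(x,s(x))$ is congruent to $\sum_{|\gamma|<N}c_\gamma s^\gamma$ modulo $I^N$ for every $N$.
\end{proof}

In particular, substituting $s$ for $y$ defines a surjection $\Ci(U)[[y]]\to\Ci(U)/I^\infty$. It sends the Taylor series of $F$ to the class of $F(x,s(x))$.

\subsection{Unramifiedness of Taylor Expansion}
The functions $y_i-s_i(x)$ are independent and cut out the graph of $s$. By \cite[Lemma 4.5]{CS}, their Koszul complex $K$ over $\Ci(U\times\bR^m)$ is a resolution of $\Ci(U)$, with augmentation $F\mapsto F(x,s(x))$. We show that it remains a resolution after Taylor expansion. For this we need the following lemma.

\begin{lem}[{\cite[Chapter V, Lemme 2.4]{Tou}}]\label{lem:tougeron}
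Let $C$ be a closed subset of an open set $W\subset\bR^N$, and let $g_1,\dots,g_r\in\Ci(W)$ be flat on $C$. Then $g_i=\varphi g_i'$, where $\varphi$ and the $g'_i$ are smooth and flat on $C$, and $\varphi>0$ on $W\setminus C$.
\end{lem}

\begin{thm}\label{thm:koszul}
The Koszul complex of $y_1-s_1,\dots,y_m-s_m$ over $\Ci(U)[[y]]$ is a resolution of $\Ci(U)/I^\infty$.
\end{thm}

\begin{proof}
The augmented complex $K\to\Ci(U)\to0$ is exact. By Lemma \ref{lem:Iinf} it has a subcomplex $\ff K\to I^\infty\to0$, and the quotient is the augmented complex in the statement. So it suffices to show that this subcomplex is exact. It is exact at $I^\infty$ by Lemma \ref{lem:Iinf}.

Let $c\in\ff K^{-j}$ be a cocycle of the augmented complex, with $j\ge0$. Applying Lemma \ref{lem:tougeron} to its finitely many components, write $c=\varphi c'$ with $c'\in\ff K^{-j}$, $\varphi\in\ff$, and $\varphi>0$ where $y\ne0$. We claim that $c'$ is again a cocycle. For $j\ge1$, this holds because $\varphi$ is nonzero on a dense set. For $j=0$, we must show that $c'(x,s(x))=0$ for all $x$. If $s(x)\ne0$, this follows from $\varphi(x,s(x))\neq0$. If $s(x)=0$, it follows from $c'\in\ff$.

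Hence $c'=\partial e$ for some $e\in K^{-j-1}$, and $c=\partial(\varphi e)$ with $\varphi e\in\ff K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introcompl}]
Let $R=\Ci(U)$ and $R_N=R[y]/(y_1^N,\dots,y_m^N)$. The derived completion of $R$ is the homotopy limit of the complexes $R\otimes^{\mathbb L}_{R[y]}R_N$, where $y_i$ acts on $R$ by $s_i$. Each of these is computed by the Koszul complex of $y-s$ over $R_N$. The transition maps are surjective, so the homotopy limit is the Koszul complex of $y-s$ over $R[[y]]$. Now apply Theorem \ref{thm:koszul} and Lemma \ref{lem:borel}.
\end{proof}

\section{The de Rham Complex}\label{sec:dR}

\subsection{The proof of Theorem \ref{thm:dR}}
By the formulas of Lemma \ref{lem:rho}, $\rho$ sends a form of degree $j$ and weight $p\geq j$ into $I^{p-j}\Omega^j_U$. In view of Lemma \ref{lem:borel}, it extends to a map of complexes
$$\rho:\DR(A)\longrightarrow\varprojlim_N\Omega_U/I^N\Omega_U=\Omega_U/I^\infty\Omega_U.$$

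\begin{proof}[Proof of Theorem \ref{thm:dR}]
Filter both sides by the ideals generated by $\Omega^j_U$, for $j\ge0$. These are finite filtrations by subcomplexes. Let $G$ be the quotient of $\DR(A)$ by the ideal generated by $\Omega^1_U$. Its differential is $\Ci(U)$-linear. On the $j$-th graded pieces, $\rho$ is the tensor product of the projective module $\Omega^j_U$ with the surjection
$$G\longrightarrow\Ci(U)/I^\infty.$$
It suffices to show that this surjection is a resolution. By a partition of unity, we may assume that $A$ is a chart.

Put $y_i=-d\xi_i$, and let $W$ be the span of the coordinates of degree $\le-2$. The $y_i$ have degree $0$ and weight $1$. The remaining generators of $G$ have negative degree, so only finitely many monomials in them occur in each degree. Taking the product over all weights therefore amounts to allowing power series in $y$. As in Lemma \ref{lem:rho}, we may use $Dv$ in place of $dv$ as a generator, for $v\in W$. Thus
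$$G=\big(\Ci(U)[[y]]\otimes\Lambda(\xi_1,\dots,\xi_m)\big)\otimes_\bR\Sym(W\oplus DW).$$
In $G$ we have $D\xi_i=s_i-y_i$ and $Dy_i=ds_i=0$. So this is a tensor product of complexes. The second factor has cohomology $\bR$, and $\rho$ restricts to its augmentation. Up to sign, the first factor is the Koszul complex of Theorem \ref{thm:koszul}, and $\rho(y_i)=s_i$. The result follows from that theorem.
\end{proof}

\subsection{Forms Modulo $I^\infty$}
Let $\cJ=\prod_pI^\infty\Omega^p_A$. By Corollary \ref{cor:divide}, this is a subcomplex of $\DR(A)$.

\begin{lem}\label{lem:J}
For every $p\geq0$, the complex $F^p\cJ$ is acyclic. Moreover, $\rho$ induces a quasi-isomorphism $\DR(A)/\cJ\to\Omega_U/I^\infty\Omega_U$.
\end{lem}

\begin{proof}
Choose $\xi_1,\dots,\xi_m\in A^{-1}$ such that the $s_i=\delta\xi_i$ generate $I$. By Corollary \ref{cor:divide}, the formula
$$h(\gamma)=|s|^{-2}\sum_i s_i\,\xi_i\,\gamma$$
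defines an operator on $I^\infty\Omega^q_A$, and $\delta h+h\delta=\mathrm{id}$. So $F^p\cJ$ is a complete filtered complex with acyclic graded pieces, and hence is acyclic. The map $\rho$ kills each weight component of an element of $\cJ$, and hence kills $\cJ$. The last claim now follows from Theorem \ref{thm:dR}.
\end{proof}

\section{The Darboux Property Revisited}\label{sec:rev}

\subsection{The Normal Form}

\begin{dfn}\label{dfn:asymp}
An \textbf{asymptotic Darboux chart} is a chart together with a nondegenerate form $\omega_0\in\Omega^2_A$ of degree $k+2$, with constant coefficients, such that $\delta\omega_0\in I^\infty\Omega^2_A$.
\end{dfn}

Such an $\omega_0$ is a cocycle of $F^2\DR(A)/F^2\cJ$. By Lemma \ref{lem:J}, there is a $\nu\in F^2\cJ$ such that $\omega_0+\nu$ is a cocycle, and $\nu$ is unique up to a coboundary in $F^2\cJ$. Since $\nu$ has value zero at each point of $Z$, the form $\omega_0+\nu$ is $k$-shifted symplectic. We call it the \emph{symplectic form of the chart}. Under Theorem \ref{thm:dR}, its de Rham class is that of $\rho(\omega_0)$.

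For instance, by Example \ref{ex:one}, the asymptotic Darboux charts for $k=-1$ are the derived zero loci of those $1$-forms $\alpha$ for which all derivatives of $d\alpha$ are locally $O(|\alpha|^N)$ for every $N$.

\begin{thm}\label{thm:normal}
Let $A$ be a chart which is minimal at $x$, and let $\omega$ be a $k$-shifted symplectic form on it. After shrinking $U$ around $x$ and changing the coordinates of negative degree, $A$ is an asymptotic Darboux chart whose symplectic form is equivalent to $\omega$. If $\omega$ is exact near $x$, it can be made a Darboux chart.
\end{thm}

\begin{proof}
We first make the form strictly $d$-closed. Let $\beta\in\Omega^{k+2}_U$ represent $\rho(\omega)$, so that $d\beta\in I^\infty\Omega_U$. Then $\omega-\beta$ is a cocycle of $\DR(A)/\cJ$ which is killed by $\rho$. By Lemma \ref{lem:J},
\begin{equation}\label{eq:primitive}
\omega-\beta\equiv D(\Phi+\phi+\psi)\pmod{\cJ}
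\end{equation}
for some $\Phi\in A$, $\phi\in\Omega^1_A$ and $\psi\in F^2\DR(A)$. The form $\beta$ has weight $k+2\le1$. Let $\beta_1$ be its component of weight one, which is $\beta$ if $k=-1$ and zero otherwise. The parts of \eqref{eq:primitive} of weight $1$ and of weight $\ge2$ are
$$-\beta_1\equiv d\Phi+\delta\phi,\qquad \omega\equiv d\phi+D\psi.$$
Put $\omega_1=d\phi$. Applying $d$ to the first congruence gives $\delta\omega_1\in I^\infty\Omega^2_A$. The second says that $\omega$ and $\omega_1$ have the same class in the cohomology of $F^2\DR(A)/F^2\cJ$, which is that of $F^2\DR(A)$. If $\omega$ is exact, we may instead take $\beta=0$ and have equality in \eqref{eq:primitive}; then $\delta\omega_1=0$.

Since $A$ is minimal at $x$, every $\delta$-exact form has value zero at $x$. So $\omega_1$ has the same value at $x$ as the weight $2$ component of $\omega$. As $L_x$ equals its own cohomology, this value is nondegenerate.

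It remains to make the coefficients constant. Let $\omega_0$ be the constant form with the same value at $x$ as $\omega_1$, and put $\omega_t=(1-t)\omega_0+t\omega_1$. Let $E=\sum_j|v_j|\,v_j\,\partial/\partial v_j$ be the Euler vector field. Its Lie derivative acts on $2$-forms of degree $k+2$ as multiplication by $k\neq 0$. Hence
$$\omega_1-\omega_0=d\gamma,\qquad\text{where}\quad \gamma=\tfrac1k\,\iota_E(\omega_1-\omega_0),$$
and the coefficients of $\gamma$ lie in the ideal $A^{<0}$.

Contraction with $\omega_t$ is a map of finite free graded $A$-modules, from vector fields to $1$-forms. After shrinking $U$, it is invertible modulo $A^{<0}$, and hence invertible, for all $t\in[0,1]$. Let $w_t$ be the vector field of degree $0$ with $\iota_{w_t}\omega_t=-\gamma$. Its coefficients lie in $A^{<0}$, so it kills $A^0$; that is, it is $\Ci(U)$-linear. On each finite free $\Ci(U)$-module $A^i$, the equation
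$$\tfrac{d}{dt}g_t=g_t\circ w_t,\qquad g_0=\mathrm{id},$$
is a linear differential equation with smooth parameters. It therefore has a solution on $[0,1]$, and the $g_t$ are $\Ci(U)$-algebra automorphisms of $A$ because the $w_t$ are derivations. Extending them to forms, we find
$$\tfrac{d}{dt}\,g_t(\omega_t)=g_t\big(d\iota_{w_t}\omega_t+d\gamma\big)=0.$$
Thus $\omega_1=g_1^{-1}(\omega_0)$, which has constant coefficients in the coordinates $x_i$ and $g_1^{-1}(v_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (1)--(3)]
Part (1) follows from Lemma \ref{lem:minimal} and Theorem \ref{thm:normal}. Together with Proposition \ref{prop:necessary}, they also give (2). If $k\le-3$, then $H^{k+2}(\DR(A))=0$ by Theorem \ref{thm:dR}, so (3) follows from (2).
\end{proof}

In the two remaining degrees, the obstruction vanishes under tameness assumptions.

\begin{cor}
A $k$-shifted symplectic form on a chart has the Darboux property in each of the following cases.
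\begin{enumerate}
\item $k=-2$, and near each point of $Z$ there is an inequality $|s|\ge c\dist(\cdot,Z)^\nu$ with $c,\nu>0$.
\item The functions $s_i$ are real analytic.
\end{enumerate}
\end{cor}

\begin{proof}
Given such an inequality, Lemma \ref{lem:Iinf} shows that $I^\infty$ is the ideal of functions flat on $Z$. For $k=-2$, the class $\rho(\omega)$ is represented by a function $f\in I^2$ with $df\in I^\infty\Omega_U$. Such an $f$ is flat on $Z$, so the class is zero. This proves (1).

Analytic maps satisfy the inequality by \L ojasiewicz's theorem, so for (2) only $k=-1$ remains. Here $\Omega_U/I^\infty\Omega_U$ is the Whitney--de Rham complex of $Z$. For subanalytic $Z$, the corresponding complex of sheaves resolves the constant sheaf \cite{BP}, so classes of degree one vanish locally. (Local exactness in the analytic case also follows from \cite{Tar}.)
\end{proof}

\subsection{A Counterexample in Degree $-1$}
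Both counterexamples are built from the same two functions. Fix a smooth function $\chi$ on $\bR$ which equals $1$ on $[-1/8,1/8]$ and has support in $[-1/4,1/4]$. Let $\eps_n=e^{-n^2}$, and for $0<r<1$ put
$$a(r)=e^{-1/r}\sin(\pi/r),\qquad b(r)=\sum_{n\ge2}\eps_n\,\chi(1/r-n).$$
Both extend smoothly to $r=0$ and are flat there. The positive zeros of $a$ are the points $1/n$, and near $1/n$ the function $b$ is the nonzero constant $\eps_n$. So $r=0$ is the only common zero of $a$ and $b$.

Away from $0$, the support of $b'$ lies in the union of the sets $1/8\le|1/r-n|\le1/4$. On the $n$-th of these, $|a|\ge ce^{-n}$ with $c>0$ independent of $n$, while $b^{(j)}=O(n^{2j}\eps_n)$. Therefore
\begin{equation}\label{eq:estimate}
r^{-l}\,b^{(j)}(r)=O\big(|a(r)|^N\big)\qquad\text{for all } j\ge1\text{ and } l,N\ge0.
\end{equation}

Let $U\subset\bR^2$ be the open unit disc, with polar coordinates $(r,\theta)$, and put
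$$\alpha=a(r)\,dr+b(r)\,d\theta.$$
This is a smooth $1$-form which is flat at the origin and has no other zero. Let $X_1$ be its derived zero locus, and $I$ the ideal generated by its coefficients. We have $|\alpha|\ge|a|$ and $d\alpha=r^{-1}b'(r)\,dx_1\,dx_2$. By \eqref{eq:estimate} and Lemma \ref{lem:Iinf}, $d\alpha\in I^\infty\Omega_U$. So by Example \ref{ex:one}, $X_1$ is an asymptotic Darboux chart. In particular it is a $(-1)$-shifted symplectic derived manifold with one point.

\begin{rmk}
It is easy to see that its form is not exact. On the circle $C_n=\{r=1/n\}$ we have $|\alpha|=n\eps_n$. The integral over $C_n$ of a $1$-form with coefficients in $I^2$ is therefore $O(n\eps_n^2)$, whereas the integral of $\alpha-df$ is $2\pi\eps_n$ for every $f$. Theorem \ref{thm:notcrit} is stronger, as it makes no reference to the form.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:notcrit}]
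Suppose that $\Ci_0(\bR^2)/I$ is isomorphic as a $\Ci$-ring to $\Ci_0(\bR^l)/J(f)$, where $J(f)$ is generated by the partial derivatives of a germ $f$. Splitting off a nondegenerate quadratic form does not change this ring. So by the Morse lemma with parameters we may assume that the Hessian of $f$ vanishes at $0$. Then both $I$ and $J(f)$ lie in the square of the maximal ideal, and comparing cotangent spaces gives $l=2$. Lifting the images of the coordinates, we see that the isomorphism is induced by a smooth map germ. This germ is invertible on cotangent spaces, hence is a diffeomorphism. Composing $f$ with it, we may assume that $J(f)=I$.

Identify $1$-forms with vector fields by the Euclidean metric, so that $\alpha=a\,e_r+r^{-1}b\,e_\theta$ in the orthonormal polar frame. Since $J(f)=I$, there are smooth matrix-valued functions $M$ and $M'$ near $0$ with
$$\nabla f=M\alpha,\qquad \alpha=M'\,\nabla f.$$

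We first show that $M(0)$ is a scalar matrix. On $C_n$ we have $\alpha=n\eps_ne_\theta$, and the directional derivatives of $\alpha$ are
$$\partial_{e_r}\alpha=\lambda_ne_r+O(n^2\eps_n),\qquad \partial_{e_\theta}\alpha=O(n^2\eps_n),$$
where $\lambda_n=a'(1/n)=\pm\pi n^2e^{-n}$. Differentiating $\nabla f=M\alpha$, we get on $C_n$
$$\Hess f(e_r,e_\theta)=\lambda_n\langle Me_r,e_\theta\rangle+O(n^2\eps_n),\qquad \Hess f(e_\theta,e_r)=O(n^2\eps_n).$$
The Hessian is symmetric, so $\langle Me_r,e_\theta\rangle=O(e^n\eps_n)$ on $C_n$. Letting $n\to\infty$ with $\theta$ fixed gives $\langle M(0)e_r,e_\theta\rangle=0$ for every $\theta$. So every nonzero vector is an eigenvector of $M(0)$, and $M(0)=\mu\cdot\mathrm{id}$ for some $\mu\in\bR$.

Next, we integrate over $C_n$:
$$0=\oint_{C_n}df=\eps_n\int_0^{2\pi}\langle Me_\theta,e_\theta\rangle\,d\theta=\eps_n\big(2\pi\mu+o(1)\big).$$
Hence $\mu=0$, and $\mathrm{id}-M'M$ is invertible near the origin. But this matrix kills $\alpha$, which vanishes only at the origin. This is a contradiction.
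\end{proof}

By Example \ref{ex:one}, this proves Theorem \ref{thm:main} (4) for $k=-1$.

\subsection{A Counterexample in Degree $-2$}
Let $U=(-1,1)$, with coordinate $x$, and extend $a$ and $b$ to smooth even functions on $U$. Let $X_2$ be the chart with coordinates $\xi_1,\xi_2,\xi_3$ of degree $-1$ and $p$ of degree $-2$, and with differential
$$\delta\xi_1=a,\qquad\delta\xi_2=b,\qquad\delta\xi_3=0,\qquad\delta p=-a'\xi_3.$$
Then $I=(a,b)$ and $Z=\{0\}$, and the chart is minimal at $0$ because $a$ and $b$ are flat there. Consider the nondegenerate form
$$\omega_0=dp\,dx+d\xi_1\,d\xi_3+(d\xi_2)^2.$$
We have $\delta(dp\,dx)=a'\,dx\,d\xi_3=-\delta(d\xi_1\,d\xi_3)$, and hence
$$\delta\omega_0=-2b'\,dx\,d\xi_2.$$
This lies in $I^\infty\Omega^2_A$ by \eqref{eq:estimate} and Lemma \ref{lem:Iinf}. So $X_2$ is an asymptotic Darboux chart, and thus a $(-2)$-shifted symplectic derived manifold with one point. Its de Rham class is that of the function $b^2$. The following proposition completes the proof of Theorem \ref{thm:main}.

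\begin{prop}
No $(-2)$-shifted symplectic form on $X_2$ has the Darboux property.
\end{prop}

\begin{proof}
Such a form would be exact near $0$, by Proposition \ref{prop:necessary}. Apply Theorem \ref{thm:normal} to it and to the minimal chart above. By Example \ref{ex:two}, we obtain near $0$ three generators $s=(s_1,s_2,s_3)$ of the ideal $(a,b)$ and a nondegenerate quadratic form $Q$ on $\bR^3$ such that $Q(s)=0$. Write $s=au+bw$, with $u$ and $w$ smooth $\bR^3$-valued functions. Since $a$ and $b$ lie in the ideal generated by the $s_i$, there is a $c>0$ with $|s|\ge c\sqrt{a^2+b^2}$ near $0$.

Fix $\lambda\in\bR$. On the interval $|1/x-n|\le1/8$ we have $b=\eps_n$, while at its endpoints $a$ takes values of opposite signs and of size comparable to $e^{-n}$. So for large $n$ this interval contains a point $x_n$ with $a(x_n)=\lambda\eps_n$. Then $s(x_n)/\eps_n$ converges to $\lambda u(0)+w(0)$, and therefore
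$$Q\big(\lambda u(0)+w(0)\big)=0,\qquad |\lambda u(0)+w(0)|\ge c\sqrt{\lambda^2+1}.$$
These hold for every $\lambda$. The inequality shows that $u(0)$ and $w(0)$ are linearly independent, and the equation shows that $Q$ vanishes on the plane they span. But a nondegenerate quadratic form on $\bR^3$ does not vanish on any plane.
\end{proof}

\begin{thebibliography}{PTVV}

\bibitem[BLX]{BLX} K. Behrend, H.-Y. Liao and P. Xu, \emph{Derived differentiable manifolds}, arXiv:2006.01376.

\bibitem[Bh]{Bh} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BJ]{BJ} D. Borisov and D. Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. 21 (2017), 3231--3311.

\bibitem[BG]{BG} E. Bouaziz and I. Grojnowski, \emph{A $d$-shifted Darboux theorem}, arXiv:1309.2197.

\bibitem[BP]{BP} J.-P. Brasselet and M. Pflaum, \emph{On the homology of algebras of Whitney functions over subanalytic sets}, Ann. of Math. 167 (2008), 1--52.

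\bibitem[BBJ]{BBJ} C. Brav, V. Bussi and D. Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019), 399--443.

\bibitem[Car]{Car} D. Carchedi, \emph{Derived manifolds as differential graded manifolds}, arXiv:2303.11140.

\bibitem[CS]{CS} D. Carchedi and P. Steffens, \emph{On the universal property of derived manifolds}, arXiv:1905.06195.

\bibitem[FT]{FT} B. Feigin and B. Tsygan, \emph{Additive $K$-theory and crystalline cohomology}, Funct. Anal. Appl. 19 (1985), 124--132.

\bibitem[Kar]{Kar} I. Karpov, \emph{GW/PT-correspondence for CY $4$-fold-II: Virtual classes}, arXiv:2611.03566.

\bibitem[PT]{PT} R. Pandharipande and R. P. Thomas, \emph{Almost closed $1$-forms}, Glasg. Math. J. 56 (2014), 169--182.

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013), 271--328.

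\bibitem[Par]{Park} H. Park, \emph{Shifted symplectic pushforwards}, arXiv:2406.19192.

\bibitem[Pri]{Pri} J. P. Pridham, \emph{An outline of shifted Poisson structures and deformation quantisation in derived differential geometry}, arXiv:1804.07622.

\bibitem[Sch]{Sch} A. Schwarz, \emph{Geometry of Batalin--Vilkovisky quantization}, Comm. Math. Phys. 155 (1993), 249--260.

\bibitem[Ste]{Ste} P. Steffens, \emph{Derived $C^\infty$-geometry I: Foundations}, arXiv:2304.08671.

\bibitem[Tar]{Tar} G. Taroyan, \emph{De Rham theory in derived differential geometry}, arXiv:2505.03978.

\bibitem[Tou]{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Ergebnisse der Mathematik und ihrer Grenzgebiete 71, Springer, 1972.

\end{thebibliography}

\end{document}
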